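\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\def\bZ{{\mathbb Z}}
\def\Id{\operatorname{Id}\nolimits}
\def\HHH{\operatorname{H}\nolimits}
\def\wHH{{\widehat{\HHH}}}
\def\End{\operatorname{End}\nolimits}
\def\Homul{\operatorname{\underline{Hom}}\nolimits}
\def\Ext{\operatorname{Ext}\nolimits}
\def\wExt{\widehat{\Ext}}
\def\hE{\widehat{\mathcal E}}

\title[Nilpotence of Negative Cohomology]
{A Short Proof of Nilpotence in the Negative Cohomology of a Module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a finitely generated module $M$ for a finite group $G$ over a field
$k$ of positive characteristic. Carlson proved that the negative part of the
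complete cohomology ring $\wExt^*_{kG}(M,M)$ is nilpotent when $M$ is
indecomposable and neither projective nor periodic. We deduce this directly
from Tate duality and the finite generation of cohomology. The argument
applies to every module with no periodic direct summand, a condition that is
also necessary, and it gives an explicit bound on the nilpotence degree.
\end{abstract}

\maketitle

\section{Introduction}
Fix a finite group $G$ and a field $k$ of positive characteristic $p$.
Benson and Carlson \cite{BC} discovered that all products of classes of
negative degree in $\wHH^*(G,k)$ vanish when $\HHH^*(G,k)$ has depth at least
two. Their theorem was carried over to symmetric algebras by Bergh, Jorgensen
and Oppermann \cite{BJO} and by Linckelmann \cite{L}. With no assumption on
depth, Carlson \cite[Theorem 5.5]{C} showed that the algebra
$\sum_{n<0}\wExt^n_{kG}(M,M)$ is nilpotent for a finitely generated module
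$M$ that is neither projective nor periodic. Here $M$ must be understood to
be indecomposable, as it is in \cite[Theorem 5.4]{C}, from which the result
is derived (see Example \ref{ex:sum}).

This paper gives a short proof of Carlson's theorem in the following form:
the negative cohomology of $M$ is nilpotent if and only if $M$ has no
nonprojective periodic direct summand. The field is arbitrary and the module
may be decomposable.

The only earlier proof that we know for general modules is the one in
\cite{C}. Its central step, which we borrow, is to cut a long product into
blocks by the pigeonhole principle and to multiply each block into the
radical of the degree zero part. The multipliers there are powers of a single
class $\zeta \in \HHH^*(G,k)$, which must afterwards be cancelled. This is
where most of the work lies. One constructs two ideals $I^* \subseteq J^*$,
shows by a growth estimate that $J^*$ contains everything of sufficiently
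negative degree, and chooses $\zeta$ to be injective on $J^*/I^*$. One also
bounds the degrees in $I^*$ and proves, by duality and a second pigeonhole
argument, that $I^*$ is nilpotent.

Our observation is that nothing has to be cancelled if the multipliers are
taken from a Tate dual of the product. As in \cite{BC}, a nonzero class of
negative degree is detected by multiplying it by a class of complementary
degree. By finite generation, the detecting class is a sum of terms with many
central factors, and these factors are enough to bring all of the blocks to
degree zero at once. The two ideals, the growth estimate and the choice of
$\zeta$ thus drop out of the proof. The structure theory of $I^*$ and $J^*$
has its own interest, but we neither use it nor reprove it.

The examples at the end of the paper show that the resulting bound on the
nilpotence degree is attained by an infinite family of modules.

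\section{Notation and definitions} \label{sec:notation}
By a module we mean a finitely generated $kG$-module. For a module $M$, write
\[
\hE^n = \wExt^n_{kG}(M,M) = \Homul_{kG}(\Omega^n(M),M), \qquad
\hE^* = \sum_{n\in\bZ}\hE^n, \qquad \hE_- = \sum_{n<0}\hE^n,
\]
where $\Homul$ denotes morphisms in the stable category and the product is
composition after shifting. If $U$ and $V$ are subspaces of $\hE^*$, then
$UV$ is the span of the products $uv$, and $U^q$ is the product of $q$ copies
of $U$.

We call a module $X$ \emph{periodic} if it is not projective and
$\Omega^n(X)$ is stably isomorphic to $X$ for some $n>0$. Equivalently,
$\wExt^*_{kG}(X,X)$ is a nonzero ring with a homogeneous unit of nonzero
degree. If $X$ is a direct summand of $M$ and $e\in\hE^0$ is the class of a
projection onto $X$, then $\wExt^*_{kG}(X,X)\cong e\hE^*e$. Every idempotent
of $\hE^0$ arises in this way, since idempotents lift along the surjection of
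finite dimensional algebras $\End_{kG}(M)\to\hE^0$.

Two classical results are needed.

\smallskip
\noindent\emph{Finite generation} (Evens and Venkov, see \cite{E}).
The graded commutative $k$-algebra $\HHH^*(G,k)$ is finitely generated, and
$\Ext^*_{kG}(M,M)\cong\HHH^*(G,\End_k(M))$ is a finitely generated module
over it. Hence so is its quotient $\sum_{n\geq0}\hE^n$. The action is through
the ring homomorphism $\HHH^*(G,k)\to\hE^*$, $\zeta\mapsto\zeta\otimes\Id_M$.
Its image lies in the graded center of $\hE^*$, by the commutativity of cup
products \cite[VI.5--6]{Br}.

\smallskip
\noindent\emph{Tate duality} (see \cite[Section 2]{L}).
There are nondegenerate pairings $\hE^{-1-n}\times\hE^n\to k$, for
$n \in \bZ$, with $\langle xy,z\rangle=\langle x,yz\rangle$. Setting $z=1$,
we obtain:
\begin{equation}\label{eq:dual}
\text{if } x\in\hE^{-1-n} \text{ and } x\,\hE^n=0, \text{ then } x=0.
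\end{equation}

\section{Central elements} \label{sec:central}
We first put finite generation in a convenient form.

\begin{lemma}\label{lem:gen}
There are integers $d\geq1$ and $b\geq0$ and a subspace $Z\subseteq\hE^d$,
central in $\hE^*$, such that $\hE^{n+d}=Z\hE^n$ for all $n\geq b$.
\end{lemma}

\begin{proof}
Choose finitely many homogeneous generators of positive degree for
$\HHH^*(G,k)$, and let $d>0$ be an even common multiple of their degrees. Let
$Z$ be the image of $\HHH^d(G,k)$, which is central because $d$ is even. A
power of each generator lies in $\HHH^d(G,k)$, so $\sum_{n\geq0}\hE^n$ is a
finitely generated module over the subalgebra $k[Z]$. Take any $b\geq0$ such
that this module is generated in degrees less than $b+d$.
\end{proof}

Fix any $d$, $b$ and $Z$ with the stated properties, and put
\[
R \ = \ Z\hE^{-d} \ \subseteq \ \hE^0.
\]

\begin{lemma}\label{lem:rad}
If $M$ has no periodic direct summand, then $R$ lies in the radical of
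$\hE^0$. In particular, $R^N=0$ for some $N\geq1$.
\end{lemma}

\begin{proof}
For $\zeta\in Z$, the subspace $\zeta\hE^{-d}$ is an ideal of the finite
dimensional algebra $\hE^0$. If it is not in the radical, then it contains a
nonzero idempotent $e=\zeta y$, with $y\in\hE^{-d}$. But then $\zeta e$ is a
unit of degree $d$ in $e\hE^*e$, with inverse $eye$, so the summand of $M$
belonging to $e$ is periodic.
\end{proof}

\section{Nilpotence} \label{sec:nil}
We can now prove the theorem, keeping the notation of the last section.

\begin{thm}\label{thm:main}
The algebra $\hE_-=\sum_{n<0}\wExt^n_{kG}(M,M)$ is nilpotent if and only if
$M$ has no periodic direct summand. In that case, if $N\geq1$ is such that
$R^N=0$, then every product of $dN+b+1$ elements of $\hE_-$ is zero.
\end{thm}

\begin{proof}
A periodic summand gives a nonzero ring $e\hE^*e$ with a unit of negative
degree, and no power of this element of $\hE_-$ vanishes.

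Assume that there is no such summand, so that $N$ exists by Lemma
\ref{lem:rad}. Let $x=x_1\cdots x_{dN+b+1}$, where each $x_i$ is homogeneous
of negative degree. Among the $dN+1$ integers
$\deg(x_1)+\dots+\deg(x_i)$, $0\leq i\leq dN$, some $N+1$ are congruent
modulo $d$. Cutting the product at these places gives
\[
x=u\,y_1\cdots y_N\,v, \qquad y_j\in\hE^{-q_jd}, \quad q_j\geq1,
\]
where $u$ is a possibly empty product of the $x_i$, and $v$ is a product of
at least $b+1$ of them. So $\deg(u)+\deg(v)=-1-n$ with $n\geq b$, and $x$ has
degree $-1-(n+qd)$, where $q=q_1+\dots+q_N$.

By Lemma \ref{lem:gen}, $\hE^{n+qd}=Z^q\hE^n$. Since $Z$ is central and
$Z^{q_j}y_j\subseteq Z\hE^{-d}=R$, it follows that
\[
x\,\hE^{n+qd}
\ = \ u\,(Z^{q_1}y_1)\cdots(Z^{q_N}y_N)\,v\,\hE^n
\ \subseteq \ u\,R^N\,v\,\hE^n \ = \ 0.
\]
Hence $x=0$ by \eqref{eq:dual}.
\end{proof}

\begin{rem}
The cutting into blocks is taken from the proof of \cite[Theorem 5.4]{C}. The
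same count is familiar in the theory of rings graded by a finite group;
compare \cite{CR}.
\end{rem}

\begin{rem}
Tate duality holds over every finite dimensional symmetric algebra
\cite[Section 2]{L}. The theorem and its proof therefore remain valid for any
finitely generated module over such an algebra for which the conclusion of
Lemma \ref{lem:gen} holds.
\end{rem}

\section{Examples} \label{sec:examples}
Two examples illustrate the hypothesis and the bound in Theorem
\ref{thm:main}. Neither is needed for its proof. In both, $k$ has
characteristic $2$ and $G$ is elementary abelian of order $4$. Then
$\HHH^*(G,k)$ is a polynomial ring on two classes of degree one. As the
dimensions of its graded pieces are unbounded, no module having $k$ as a
direct summand is periodic.

\subsection{A periodic summand.} \label{ex:sum}
Let $H$ be a subgroup of order $2$. The permutation module $X=k[G/H]$ is not
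projective, and $\Omega(X)\cong X$. The module $M=k\oplus X$ is neither
projective nor periodic, yet its negative cohomology is not nilpotent. So for
decomposable modules, periodicity has to be excluded summand by summand.

\subsection{Modules that attain the bound.} \label{ex:sharp}
For $s\geq0$, let $M=\bigoplus_{i=0}^s\Omega^i(k)$. Then $\hE^*$ is the ring
of matrices over $\wHH^*(G,k)$ with matrix units $e_{ij}$, $0\leq i,j\leq s$,
graded by $\deg(\alpha e_{ij})=\deg(\alpha)+i-j$. When $n\geq s$, the entries
of a matrix in $\hE^n$ have nonnegative degrees. So the conclusion of Lemma
\ref{lem:gen} holds with $d=1$, $b=s$ and $Z=\HHH^1(G,k)\cdot\Id_M$, which is
central because $p=2$.

Since $k$ is not periodic, a product of classes of nonzero degrees that lies
in $\wHH^0(G,k)=k$ must vanish. Thus the matrices in $R$ have zero diagonal.
For the same reason $R^{s+1}=0$, because any chain of $s+2$ indices contains
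a repetition. Taking $N=s+1$ in the theorem, we find that every product of
$2s+2$ elements of $\hE_-$ is zero.

On the other hand, choose $\alpha\neq0$ in $\wHH^{-1-s}(G,k)$ and let
$\tau=\sum_{i=1}^s e_{i-1,i}$. Both $\tau$ and $\alpha e_{s0}$ lie in
$\hE^{-1}$, and
\[
\tau^s(\alpha e_{s0})\tau^s \ = \ \alpha e_{0s} \ \neq \ 0.
\]
The nilpotence degree of $\hE_-$ is therefore exactly $dN+b+1=2s+2$. The case
$s=0$ recovers, for this group, the vanishing of negative products proved in
\cite{BC}.

\end{document}
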